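# Motives of twisted flag varieties: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calmès, Petrov, Semenov and Zainoulline expressed the integral Chow motive of a twisted flag variety through the motives of smaller flag varieties. We prove their theorem in full from Bézout's identity, Galois descent and the basis theorem for Chow groups of Grassmann bundles. Their paper also asserts that $M(\mathrm{SB}_2(A))\cong H\oplus H(2)$ for a division algebra $A$ of degree 5. We show that this is false for every such $A$. We prove the corrected statement $M(\mathrm{SB}_2(A))\cong H\oplus H'(2)$, where both $H$ and $H'$ have all the properties claimed for $H$, without the Rost nilpotence theorem.

## 1. Results and previous work

Let $k$ be a field. As in [CPSZ], motives with coefficients in a commutative ring $R$ satisfy
$$\operatorname{Hom}\big(M(T)(i),M(T')(j)\big)=\mathrm{CH}^{\dim T+i-j}(T\times T')\otimes R .$$
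We allow all integer twists, and $R=\mathbb Z$ unless stated otherwise. Numbered references to [CPSZ] are to the arXiv version of May 2005.

### The main theorem

Let $Y$ be a variety of flags of dimensions $d_1<\dots<d_s$, of one of the kinds below. Let $Z$ be the flag variety obtained by omitting the $m$-th member. Put $d_0=0$ and $a=d_m-d_{m-1}$. Except in type C, put $b=d_{m+1}-d_m$.

* **Type A.** The members are right ideals of a central simple algebra $A$, dimension means reduced dimension, and $d_{s+1}=\deg A$. Assume that $\gcd(\operatorname{ind}A,d_1,\dots,\widehat{d_m},\dots,d_s)=1$.
* **Type C.** The members are right ideals of $A$ that are isotropic for a symplectic involution. Assume that $m=s$, that $a=1$, and that some $d_i$ with $i<s$ is odd. Put $b=\deg A-2d_{s-1}-1$.
* **Types B and G₂.** The members are totally isotropic subspaces of a regular odd-dimensional quadratic space, respectively subspaces of a Cayley algebra with zero multiplication. Assume that $m<s$.
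* **Type F₄.** The members are subspaces of an Albert algebra $J$, of dimension 1, 2, 3 or 6. Their elements satisfy $\operatorname{tr}u=0$, $u\times v=0$ and, in dimension less than 6, $u(vx)=v(ux)$ for all $x\in J$. Assume that $m<s$, and that $d_{m+1}<6$ or $d_m=1$.

As in [CPSZ], the characteristic is not 2 outside type A, and also not 3 in type F₄.

**Theorem 1** ([CPSZ, Theorems 2.1, 2.9, 2.11, 2.13, 2.14]). *In all these cases*
$$M(Y)\cong\bigoplus_\lambda M(Z)(ab-|\lambda|),$$
*where $\lambda$ runs over the partitions $b\ge\lambda_1\ge\dots\ge\lambda_a\ge0$.*

The simplest earlier proof I know is the original one. In types A and C it has three steps.

1. It splits the Azumaya algebra $A_Z$, using the Auslander–Goldman–Grothendieck theorem that $\operatorname{Br}(Z)\to\operatorname{Br}(k(Z))$ is injective.
2. It identifies $Y$ with a Grassmann bundle over $Z$ by Morita theory over arbitrary $k$-algebras. Type C also needs the structure of involutions over rings.
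3. It decomposes the motive of a Grassmann bundle by a recursive construction of projectors.

We use the same Grassmann bundle, but write it down by the single formula (1) below. This removes Brauer groups of schemes and Azumaya algebras from the proof. In place of the projectors we write down the isomorphism itself. Section 2 contains the whole proof.

The tools are classical. Descent of bundles of weight zero is used in [P] and [KS], for example. The motivic Grassmann bundle formula goes back to Köck [Kö], and we derive it by Manin's identity principle [M].

### The theorem in degree five

Let $A$ be a division algebra of degree 5, and let $B$ be the division algebra Brauer equivalent to $A\otimes A$. Put
$$P=\mathrm{SB}(A),\qquad S=\mathrm{SB}(B),\qquad X=\mathrm{SB}_2(A).$$
Theorem 2.5 of [CPSZ] asserts that $M(X)\cong H\oplus H(2)$ for a motive $H$ with properties (i)–(iii) below. The journal version asserts this decomposition with $H=M(S)$. **That assertion is false, so it cannot be reproved as stated.** What fails is only that the two summands are twists of each other.

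**Theorem 2.**

**(a)** *There is no integral motive $G$ with $M(X)\cong G\oplus G(2)$.*

**(b)** *There is a decomposition $M(X)\cong H\oplus H'(2)$ with $H=M(S)$, in which each of $H$ and $H'$*

* *(i) becomes isomorphic to $M(P)$ over every coefficient ring in which 2 or 3 is invertible;*
* *(ii) is indecomposable over $\mathbb Z$;*
* *(iii) is not isomorphic to $M(P)$ over $\mathbb Z$.*

**(c)** *The motive $M(X)$ has two non-isomorphic decompositions into indecomposable summands.*

Thus the original decomposition does hold when 2 or 3 is invertible. The application [CPSZ, Corollary 2.7] also survives: the Krull–Schmidt theorem fails for integral motives of $\mathrm{PGL}_1(A)$-homogeneous varieties.

Some parts of (b) are known. Zainoulline [Z, Theorem 1.1] proved that $M(S)$ is a summand, using Rost nilpotence [CGM]. Properties (ii) and (iii) of $M(S)$ are due to Karpenko [K1, K2], with short proofs in [Z, §4]. General results on lifting decompositions to $\mathbb Z$ are in [SZ]. We assume none of these results. To my knowledge, (a), (c) and the corrected treatment of the second summand are new.

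## 2. Proof of Theorem 1

We use the basis theorem [F, Proposition 14.6.5]. It says that if $F$ is a vector bundle of rank $a+b$ on a smooth variety $Z$, then $\mathrm{CH}(\mathrm{Gr}(a,F))$ is a free $\mathrm{CH}(Z)$-module on the Schubert classes $\Delta_\lambda\in\mathrm{CH}^{|\lambda|}$, with $\lambda$ as in Theorem 1. These classes are universal polynomials in the Chern classes of the tautological bundles.

**Lemma 3.** *The formula of Theorem 1 holds whenever $Y=\mathrm{Gr}(a,F)$ for a vector bundle $F$ of rank $a+b$ on $Z$.*

*Proof.* Let $\pi\colon Y\to Z$ be the projection. The cycles $(\pi,\mathrm{id})_*\Delta_\lambda$ on $Z\times Y$ define a morphism
$$\bigoplus_\lambda M(Z)(|\lambda|)\longrightarrow M(Y).$$
For a smooth projective $T$, composition with this morphism is the map
$$\bigoplus_\lambda \mathrm{CH}(T\times Z)\to \mathrm{CH}(T\times Y),\qquad (z_\lambda)\mapsto\sum_\lambda\Delta_\lambda\cdot(\mathrm{id}\times\pi)^*z_\lambda .$$
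This map is bijective by the basis theorem over $T\times Z$. So the morphism is an isomorphism by Yoneda's lemma. Finally, replace each $\lambda$ by its complement in the $a\times b$ rectangle. ∎

It remains to find $F$.

**Weights.** Write $A=M_r(D)$, with $D$ a division algebra of degree $e=\operatorname{ind}A$. Choose a finite Galois splitting field $K/k$. Identify $D_K=\operatorname{End}(W)$ and $A_K=\operatorname{End}(V)$, where $\dim W=e$ and $V=W^r$. By Skolem–Noether, each $\gamma\in\operatorname{Gal}(K/k)$ acts on $D_K$ as conjugation by a $\gamma$-semilinear bijection $t_\gamma$ of $W$. These satisfy
$$t_\gamma t_\delta=\kappa_{\gamma,\delta}\,t_{\gamma\delta},\qquad \kappa_{\gamma,\delta}\in K^\times .$$

The right ideals of $A_K$ are the spaces $\operatorname{Hom}(V,U)$ with $U\subset V$, and $\gamma$ replaces $U$ by $t_\gamma U$. So over $K$ a variety of flags of ideals is an ordinary flag variety, on which the Galois group acts through the $t_\gamma$ (see [KMRT, §1.C]).

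The $t_\gamma$ also act on the trivial bundles $W,V$, on the tautological bundles $U_i$, and on the bundles built from these by linear algebra. Say that such a bundle has *weight $w$* if $t_\gamma t_\delta=\kappa_{\gamma,\delta}^{\,w}t_{\gamma\delta}$ on it. Then $W$ and the stable subquotients of $V$ have weight 1, $\det W$ has weight $e$, and $\det U_i$ has weight $d_i$. Weights add under tensor product. On a bundle of weight 0 the $t_\gamma$ form a Galois action, so the bundle descends to $k$.

**Type A.** On $Z_K$ put $Q=U_{m+1}/U_{m-1}$, where $U_0=0$ and $U_{s+1}=V$. Then $Y_K=\mathrm{Gr}(a,Q)$. By the gcd hypothesis there are integers $n_i$ with
$$1+n_0e+\sum_{i\ne m}n_id_i=0 .$$
Hence the bundle
$$Q\otimes(\det W)^{n_0}\otimes\bigotimes_{i\ne m}(\det U_i)^{n_i}\tag{1}$$
has weight 0 and descends to a bundle $F$ on $Z$. Tensoring with a line bundle does not change a Grassmann bundle. The resulting canonical isomorphism $Y_K\cong\mathrm{Gr}(a,F)_K$ commutes with the $t_\gamma$. Therefore $Y\cong\mathrm{Gr}(a,F)$.

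**Type C.** Over $K$ the involution is adjoint to an alternating form on $V$, which the $t_\gamma$ preserve up to a scalar. Isotropic ideals correspond to isotropic subspaces. Put $Q=U_{s-1}^\perp/U_{s-1}$. Every line in $Q$ is isotropic, so $Y_K=\mathrm{Gr}(1,Q)$. The index $e$ is a power of 2, because $A\cong A^{\mathrm{op}}$, and some $d_i$ with $i<s$ is odd. So the gcd condition holds, and (1) gives $F$ as before.

**Types B, G₂, F₄.** Here, as in [CPSZ], the $U_i$ are already defined over $k$. The conditions on $U_m$ follow from those on $U_{m+1}\supset U_m$. In type F₄ with $d_{m+1}=6$, this uses that $u(vx)=v(ux)$ is automatic on a line. So we take $F=U_{m+1}/U_{m-1}$.

Lemma 3 now proves Theorem 1. ∎

## 3. Three lemmas in degree five

From now on $A,B,P,S,X$ are as in Theorem 2. The classes of $A$ and $B$ generate the same subgroup of order 5 in $\operatorname{Br}(k)$. So the two algebras have the same splitting fields, and $\deg B=5$. Let $k'$ be a separable maximal subfield of $A$, and take $K$ to be its Galois closure.

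We have $P_K=\mathbb P(V)$ and $X_K=\mathrm{Gr}(2,V)$. Also $S_K=\mathbb P(V')$, where $V'\subset V\otimes V$ is the 5-dimensional subspace given by a minimal right ideal of $A\otimes A$. The space $V'$ has weight 2. Let $g,h,\sigma$ be the hyperplane classes of $P_K,S_K,X_K$, and let $U$ be the tautological bundle on $X_K$.

For each $T\in\{P,S,X\}$ there is a line bundle $L_T$ of weight $-2$ on $T_K$, namely $\mathcal O(2)$, $\mathcal O(1)$ and $\det U^\vee$ respectively. Its first Chern class is
$$x_P=2g,\qquad x_S=h,\qquad x_X=\sigma .$$
Since $\det V$ has weight 5, there are line bundles of every weight on $T_K$. Twisting $V$ or $V'$ to weight 0 as in (1) shows that

$$T\times T'\to T\ \text{ is a Grassmann bundle for all }\ T,T'\in\{P,S,X\}.\tag{2}$$

In this section, a *motive* is a direct summand of a finite sum of twists of $M(P)$, $M(S)$ and $M(X)$. Write $\bar N=\mathrm{CH}(N_K)$, graded so that the twist $(j)$ raises degrees by $j$. A morphism $f\colon N\to N'$ induces a graded map $\bar f\colon\bar N\to\bar N'$. "Modulo 5" means with coefficients in $\mathbb F_5$.

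The first lemma takes the place of Rost nilpotence.

**Lemma 4.** *With any coefficients $R$, if $\bar f$ is bijective, then $f$ is an isomorphism.*

*Proof.* Fix $T\in\{P,S,X\}$. Let $\Lambda=\mathrm{CH}(T)\otimes R$, and let $I\subset\Lambda$ be the nilpotent ideal of classes of positive codimension. Put
$$N[T]=\bigoplus_j\operatorname{Hom}(M(T)(j),N).$$
If $N$ is a twist of $M(T')$, then $N[T]=\mathrm{CH}(T\times T')\otimes R$. By (2), this is a free $\Lambda$-module on the Schubert classes. So restriction to the fibre over a $K$-point of $T$ identifies $N[T]/I\,N[T]$ with $\bar N$.

Correspondences act $\Lambda$-linearly and commute with this restriction. Passing to sums and summands, we see that for every $N$ the module $N[T]$ is projective and reduces to $\bar N$ modulo $I$. A map of projective modules that is bijective modulo a nilpotent ideal is bijective. Hence $N[T]\to N'[T]$ is bijective for all three $T$, and Yoneda's lemma applies. ∎

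The second lemma is the usual transfer argument.

**Lemma 5.** *Let $N,N'$ be integral motives and $u\colon\bar N\to\bar N'$ a graded map. If the reduction of $u$ is induced by a morphism modulo 5, then $u$ is induced by an integral morphism.*

*Proof.* Morphisms modulo 5 lift to $\mathbb Z$. So it suffices to show that $5u$ is induced by a morphism for every graded map $u$. We may assume that $N,N'$ are twists of $M(T),M(T')$. By the duality of Schubert bases, $u$ is given by an integral combination of products of Schubert classes. This class is Galois invariant and defined over $k'$. Its norm from $k'$ to $k$ induces $5u$. ∎

The third lemma follows ideas of [K1] and [Z, §§3–4].

**Lemma 6.** *The following hold modulo 5.*

1. *For each $T\in\{P,S,X\}$ there is a morphism $\alpha_T\colon M(S)\to M(T)$ with $\bar\alpha_T(h^i)=x_T^i$ for $0\le i\le4$.*
2. *For $f\colon M(S)(j)\to M(S)$, the map $\bar f$ is a scalar if $j=0$, and is zero if $j>0$.*

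*Proof.* (1) The line bundle $\mathcal O(1)\boxtimes L_T^{-1}$ on $(S\times T)_K$ has weight 0. So its class $\xi=h\times1-1\times x_T$ is defined over $k$. Take $\alpha_T=\xi^4$, and note that
$$\xi^4\equiv\sum_{i=0}^4 h^{4-i}\times x_T^i\pmod 5 .$$

(2) Take $T=S$. We first show that no $h^i$ with $1\le i\le4$ is defined over $k$ modulo 5. Otherwise the same would hold for
$$\mathrm{pr}_{2*}\big((h^i\times1)\,\xi^{5-i}\big)=-(5-i)\,h,$$
hence for $h$, and hence for $h^4$. Then $S$ would have a zero-cycle of degree prime to 5. But the residue field of every closed point of $S$ splits $B$, so its degree is divisible by 5.

The projection $\mathrm{pr}_2\colon S\times S\to S$ is a projective bundle with hyperplane class $\xi$. Thus
$$f=\sum_{i=0}^4\xi^{4-i}\,\mathrm{pr}_2^*z_i,\qquad z_i\in\mathrm{CH}^{i+j}(S)/5 .$$
Every $z_i$ of positive codimension vanishes over $K$. What remains is zero if $j>0$. If $j=0$, it is a multiple of $\xi^4$, which acts as the identity. ∎

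## 4. Proof of Theorem 2

### A basis modulo 5

The bundle $\operatorname{End}U$ has weight 0, so the class
$$c=-c_2(\operatorname{End}U)=\sigma^2-4\sigma_{11}$$
is defined over $k$. Here $\sigma_\lambda$ denotes a Schubert class of $\mathrm{Gr}(2,5)$. Multiplication by $\sigma$ adds one box to $\lambda$ in all possible ways inside the $2\times3$ rectangle. This gives the following coordinates.

| $i$ | basis of $\mathrm{CH}^i(X_K)$ | $\sigma^i$ | $c\,\sigma^{i-2}$ |
|---|---|---|---|
| 2 | $\sigma_2,\ \sigma_{11}$ | $(1,1)$ | $(1,-3)$ |
| 3 | $\sigma_3,\ \sigma_{21}$ | $(1,2)$ | $(1,-2)$ |
| 4 | $\sigma_{31},\ \sigma_{22}$ | $(3,2)$ | $(-1,-2)$ |
| 5 | $\sigma_{32}$ | $5$ | $-3$ |
| 6 | $\sigma_{33}$ | $5$ | $-3$ |

Each of the three $2\times2$ determinants equals $-4$. So the ten classes $\sigma^i$ and $c\sigma^i$, for $0\le i\le4$, form a basis of $\mathrm{CH}(X_K)/5$.

Multiplication by $c$ is a morphism $M(X)(2)\to M(X)$. By Lemma 4,
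$$\varphi=(\alpha_X,\ c\,\alpha_X)\colon\ M(S)\oplus M(S)(2)\longrightarrow M(X)$$
is an isomorphism modulo 5. By the same lemma, so is $\alpha_P\colon M(S)\to M(P)$.

### Proof of (a)

Suppose that $M(X)\cong G\oplus G(2)$. Define
$$\varepsilon\colon\ M(X)(2)=G(2)\oplus G(4)\longrightarrow G\oplus G(2)=M(X)$$
to be the identity on $G(2)$ and zero on $G(4)$. It acts on $\mathrm{CH}(X_K)$ as an operator of degree 2 whose kernel equals its image. In odd degrees this gives an exact sequence
$$0\to\mathbb Z\sigma\xrightarrow{\ \bar\varepsilon\ }\mathbb Z\sigma_3\oplus\mathbb Z\sigma_{21}\xrightarrow{\ \bar\varepsilon\ }\mathbb Z\sigma_{32}\to0 .$$
In particular, $\bar\varepsilon(\sigma)$ is a primitive vector. A surjection $\mathbb Z^2\to\mathbb Z$ is determined up to sign by its kernel, so
$$\bar\varepsilon(z)=\pm\det\big(z,\bar\varepsilon(\sigma)\big)\,\sigma_{32}\qquad\text{for all } z\in\mathrm{CH}^3(X_K).\tag{3}$$

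Now work modulo 5, and apply Lemma 6(2) to both components of
$$\varphi^{-1}\varepsilon\,\alpha_X\colon\ M(S)(2)\to M(S)\oplus M(S)(2).$$
The first acts as zero, and the second as a scalar $\mu$. Hence $\bar\varepsilon(\sigma^i)\equiv\mu\,c\sigma^i$ for $0\le i\le 4$. Since $\bar\varepsilon(\sigma)$ is primitive, $\mu\not\equiv0$.

Put $z=\sigma^3$ in (3). The table gives $-3\mu\equiv\pm4\mu\pmod5$. This is impossible, since $3\not\equiv\pm4\pmod 5$. ∎

### Proof of (b)

Let $u\colon\mathrm{CH}(S_K)\to\mathrm{CH}(X_K)$ send $h^i$ to $\sigma^i$. It lifts $\bar\alpha_X$.

The first component of $\bar\varphi^{-1}$ sends $\sigma^i$ to $h^i$ and $c\sigma^i$ to $0$, for $0\le i\le4$. By the table, each of these $\sigma^i$ is part of a $\mathbb Z$-basis of $\mathrm{CH}^i(X_K)$. So this component has a graded integral lift $v$ with $v(\sigma^i)=h^i$.

By Lemma 5, $u$ and $v$ are induced by integral morphisms. Since $vu=\mathrm{id}$, their composite is an automorphism of $M(S)$ by Lemma 4. Therefore
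$$M(X)\cong H\oplus H'(2),\qquad H=M(S),\qquad \overline{H'(2)}=\ker v,$$
where $H'$ is defined as the complementary summand twisted by $-2$.

Modulo 5, the classes $c\sigma^i$ form a basis of $\ker v$. By Lemma 4, $c\,\alpha_X$ followed by the projection to $H'(2)$ gives an isomorphism $M(S)\cong H'$ modulo 5.

Let $G$ be $H$ or $H'$. Composing with $\alpha_P^{-1}$, and using $2^{-1}=3$ in $\mathbb F_5$, we get an isomorphism $\theta\colon M(P)\to G$ modulo 5 with
$$\bar\theta(g^i)=3^ih^i\quad\text{if }G=H,\qquad\qquad \bar\theta(g^i)=3^ic\sigma^i\quad\text{if }G=H'.$$
Thus the free abelian group $\bar G$ has a basis $y_0,\dots,y_4$ with $\deg y_i=i$. Write $\bar\theta(g^i)=\rho_iy_i$, with $\rho_i\in\mathbb F_5^\times$. Since $G\cong M(S)$ modulo 5, Lemma 6(2) shows that every endomorphism of $G$ modulo 5 acts as a scalar.

**(i)** Let $\ell$ be 2 or 3. It generates $\mathbb F_5^\times$, so $\rho_i\equiv\ell^{\,n_i}$ for some $n_i\ge0$. By Lemma 5, the map $g^i\mapsto\ell^{\,n_i}y_i$ is induced by an integral morphism $M(P)\to G$. By Lemma 4, this morphism is an isomorphism over any ring in which $\ell$ is invertible.

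**(ii)** An idempotent of $G$ acts on $\bar G/5$ as a scalar, hence as 0 or 1. So in any decomposition of $G$ into two summands, one summand $N$ has $\bar N/5=0$. Then $\bar N=0$, because $\bar N$ is free. Lemma 4, applied to $0\to N$, gives $N=0$.

**(iii)** An integral isomorphism $M(P)\to G$ would send each $g^i$ to $\pm y_i$. Modulo 5 it would act as a scalar multiple of $\bar\theta$. So every ratio $\rho_{i+1}/\rho_i$ would be $\pm1$.

For $H$ we may take $y_i=h^i$, which gives $\rho_1/\rho_0=3$. For $H'$ we may take $y_3=\sigma_{32}$ and $y_4=\sigma_{33}$, since $v$ vanishes in degrees 5 and 6. The table then gives $\rho_4/\rho_3=3$. Both cases are contradictions. ∎

### Proof of (c)

Transposition of correspondences is a duality, with $M(T)^\vee=M(T)(-\dim T)$. Dualize the decomposition in (b) and twist by 6. This gives
$$M(S)\oplus H'(2)\ \cong\ M(X)\ \cong\ M(S)(2)\oplus H'^{\vee}(4).$$
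All four summands are indecomposable by (ii). The summand $M(S)(2)$ is not isomorphic to $M(S)$, because their Chow groups over $K$ start in different degrees. It is not isomorphic to $H'(2)$, by (a). ∎

### Where the original argument fails

Section 5 of [CPSZ] constructs a projector $p$ on $X$ and puts $q=1-p$. It states that, over a splitting field, $p^tq$ and $qp^t$ are mutually inverse isomorphisms between $(X,q)$ and $(X,p^t)$.

The component of $p$ acting on $\mathrm{CH}^3(X_K)$ is $w\times\sigma_{21}$, where $w=2\sigma_3+\sigma_{21}$. Since $\deg(w^2)=5$ and $\deg(w\sigma_{21})=\deg(\sigma_{21}^2)=1$, we have
$$p^t(w)=w,\qquad p^tq\,p^t(w)=p^t(w-5\sigma_{21})=-4w .$$
So in this degree the two maps are inverse modulo 5, but not over $\mathbb Z$. Theorem 2(a) shows that no other choice of maps repairs the argument.
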